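# The threshold temperature of the β-FPU lattice scales as $N^{-2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small perturbation of a β-FPU lattice held at temperature $T$ by two Langevin thermostats may die out or grow. Simulations by Astakhova, Likhachev and Vinogradov suggested that the threshold between the two regimes decreases with the lattice length as $N^{-3}$. We prove that, for fixed ends and any fixed friction, the asymptotic law is $T_{\rm thr}=N^{-2+o(1)}$. For every small $\delta>0$ and large $N$, the Lyapunov exponent is negative when $\beta T\le N^{-2-\delta}$ and positive when $\beta T=N^{-2+\delta}$. The instability comes from the amplitude dependence of the frequencies of the shortest phonons.

## I. Introduction

Heat transport in one-dimensional lattices is commonly studied by attaching Langevin thermostats to the ends [1]. At small temperature differences the current is hidden by equilibrium fluctuations. Astakhova, Likhachev and Vinogradov [2] therefore separated the motion into an equilibrium background and a correction. For a vanishing temperature difference the correction obeys a linear equation with random rigidities. They found numerically that it is damped only below a threshold temperature, and fitted $T_{\rm thr}\approx6\cdot10^2N^{-3}$.

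Rigorous results on the dependence on $N$ concern the stable side. The harmonic lattice [3] relaxes at a rate of order $N^{-3}$ [4]. Menegaki [5] proved Wasserstein contraction at this rate for pinned lattices whose anharmonic Hessian is uniformly $O(N^{-6})$. Lu [6] obtained entropy decay on the time scale $N^3$ for weakly anharmonic pinned lattices. These results do not locate a threshold, and the FPU lattice is unpinned and has an unbounded Hessian.

Instability caused by noise and shear is understood for a single oscillator [7–9] and has been derived at a physical level for integrable systems [10]. Bedrossian, Blumenthal and Punshon-Smith [11] proved it for a class of systems of fixed dimension as the damping tends to zero. Here the friction stays fixed while the dimension grows, and the noise acts on only two particles.

We determine the exponent of the threshold from both sides. Its value has a simple explanation. Comparing the rigidity fluctuations $\beta T$ with the slowest damping $N^{-3}$ would give the law of [2], but most of these fluctuations average out. What survives is the shift of a phonon's frequency by its own energy, which is of order $\beta T/N$. This matches the damping at $\beta T\sim N^{-2}$.

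Section II states the result. Section III estimates time integrals along the background, using the graded sector method of Sethuraman, Varadhan and Yau [12]. Section IV treats the damped regime. Section V proves the instability of the band-edge phonons. It uses the resonant FPU terms of Nishida and Rink [13], averaging in the spirit of [14], and the rescaling of Pinsky and Wihstutz [7]. Section VI shows that the perturbation cannot stay trapped in strongly damped modes, a difficulty treated for parabolic equations by Hairer and Rosati [15]. Two computations are placed in the appendices.

## II. The linearized process in the β-FPU lattice

### A. The threshold temperature

Let $n=N+1$, $x_0=x_n=0$, $r_i=x_i-x_{i-1}$ and $u(r)=r^2/2+\beta r^4/4$ with $\beta>0$. The background is the stationary solution, with the Gibbs distribution, of
$$\ddot x_i=u'(r_{i+1})-u'(r_i)+(\delta_{i1}+\delta_{iN})\big(-\gamma\dot x_i+\sqrt{2\gamma T}\,\dot W_i\big),$$
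where $W_1,W_N$ are independent Wiener processes. A perturbation satisfies
$$\ddot y_i=u''(r_{i+1})(y_{i+1}-y_i)-u''(r_i)(y_i-y_{i-1})-\gamma(\delta_{i1}+\delta_{iN})\dot y_i. \tag{1}$$
This is the homogeneous form of the linear equation of [2]. If $\Phi_t$ is its propagator, the growth rate along a typical trajectory is the Lyapunov exponent
$$\lambda=\lim_{t\to\infty}t^{-1}\mathbb E\log\|\Phi_t\|=\inf_{t>0}t^{-1}\mathbb E\log\|\Phi_t\|.$$
We define $T_{\rm thr}=\inf\{T>0:\lambda\ge0\}$.

**Theorem.** *Fix $\gamma>0$. There are $c,\delta_0>0$ such that, for every $\delta\in(0,\delta_0)$ and all large $N$:*

*(a) if $\beta T\le N^{-2-\delta}$, then $\lambda\le-cN^{-3}$;*

*(b) if $N^{-2+\delta}\le\beta T\le N^{-2+\delta_0}$, then $\lambda\ge(\beta TN^2)^{9/10}N^{-3}$.*

*In particular, $\beta T_{\rm thr}=N^{-2+o(1)}$.*

### B. Units and normal modes

Let $\varkappa\ge1$ solve $\varkappa^2-\varkappa=3\beta TN/n$. Measure $r$ in units of $\sqrt{T/\varkappa}$, momenta $p$ in units of $\sqrt T$, and time in units of $n^3/\sqrt\varkappa$. We write $\gamma$ again for $\gamma/\sqrt\varkappa$. This is harmless because $\varkappa\to1$ and our constants are locally uniform in $\gamma$. Put
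$$\epsilon=\beta T/\varkappa^2,\qquad b=3\epsilon n^2,\qquad {:}r^3{:}=r^3-3(N/n)r.$$
On the Euclidean space of vectors $X=(r,p)$ with $\sum r_i=0$, the equations become
$$dX=(AX+f(X))\,dt+B\,dW,\qquad \dot v=(A+\nabla f(X))v, \tag{2}$$
$$A=n^3(J-\gamma\Pi),\qquad BB^T=-A-A^T,\qquad f=-\frac{bn}3\sum_{i=1}^n{:}r_i^3{:}\,\mathbf d_i .$$
Here $J$ generates $\dot r_i=p_i-p_{i-1}$, $\dot p_i=r_{i+1}-r_i$. The matrix $\Pi$ projects on $(p_1,p_N)$, and $\mathbf d_i\cdot X=p_i-p_{i-1}$ with $p_0=p_n=0$. The Gibbs density relative to the standard Gaussian measure is at most $e^{9\epsilon n/4}\le2$.

For $1\le k\le N$ let $q_k=\pi k/n$, $\omega_k=2\sin(q_k/2)$ and
$$e_k\cdot X=n^{-1/2}\sum_j\big[r_j\cos q_k(j-\tfrac12)-\mathrm ip_j\sin q_kj\big].$$
These amplitudes are independent standard complex variables under the Gaussian measure, and $J^Te_k=\mathrm i\omega_ke_k$. Put $k'=n-k$ and $\hat k=\min(k,k')$. A mode is *upper* if $k>n/2$ and *lower* otherwise. Let $\Lambda$ act on mode $k$ as multiplication by $n^2\sin^2q_k\asymp\hat k^2$.

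**Lemma 1** (Appendix A). *(a) There is a symmetric matrix $P$ with*
$$1\le P\le C,\qquad PA+A^TP\le-c(\Lambda+BB^T),\qquad P\Lambda P\le C\Lambda .$$
*(b) For $\hat k\le n^{1/10}$ there are unit vectors $\ell_k=e_k+O(\hat k/n)$ with*
$$A^T\ell_k=(-\nu_k+\mathrm i\tilde\omega_k)\ell_k,\qquad \nu_k\asymp\hat k^2,\qquad \tilde\omega_k=n^3\omega_k+O(\hat k^2).$$
*Both components of $B^T\ell_k$ have modulus $\sqrt{\nu_k}$.*

Part (a) also holds for $A^T$, which is conjugate to $A$ under $p\to-p$. It gives
$$\|e^{tA}\|\le\min(1,Ce^{-ct}),\qquad \|e^{tA}\|_{\rm HS}^2\le Ct^{-1/2}. \tag{3}$$
For the second bound, put $\Sigma=e^{tA}e^{tA^T}\le1$. The $j$-th eigenvalue of $\Lambda$ is at least $cj^2$, so $\frac d{dt}\operatorname{tr}P\Sigma\le-c\operatorname{tr}\Lambda\Sigma\le-c(\operatorname{tr}\Sigma)^3$.

### C. Conventions

An event holds *with overwhelming probability* (w.o.p.) if, for every $D$, its probability exceeds $1-N^{-D}$ for large $N$. We write $F\prec G$ if $|F|\le N^\iota G$ w.o.p. for every $\iota>0$. Such bounds survive polynomially many intersections. A polynomially fine grid and crude continuity bounds make them uniform in time.

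For a polynomial $G$, the Gaussian $L^2$ norm is $\|G\|$. We use three standard facts.

- By hypercontractivity, $|G(X_t)|+|\nabla G(X_t)|\prec\|G\|$ if $G$ has bounded degree.
- By time change to Brownian motion, a continuous martingale starting at zero satisfies $M\prec\langle M\rangle^{1/2}+N^{-D}$. All our brackets are at most $e^{N^C}$ w.o.p.
- By Young's inequality, the integrals $\int F\,dG$ and $\int G\,dF$ have $C^{0.4}$ norm at most $C\|F\|_{C^{0.4}}\|G\|_{C^{0.7}}$ on intervals of length at most one.

## III. Time integrals along the equilibrium process

The generator of $X$ is $\mathcal L=\mathcal L_0+\mathcal L_1$, where $\mathcal L_1=f\cdot\nabla$. Identify Wick polynomials of degree $j$ with symmetric $j$-tensors. Then $\mathcal L_0$ is the sum of the actions of $A^T$ on the factors. Define $\hat\Lambda$ and $\mathcal S$ in the same way from $\Lambda$ and $BB^T$, so that $\|\mathcal S^{1/2}G\|=\|B^T\nabla G\|$. For a horizon $h\le C$ put
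$$\mathcal E_0=h^{-1}+\hat\Lambda,\qquad \mathcal E=\mathcal E_0+\mathcal S,\qquad [\![G]\!]^2=\sup_{t\le h}\|G_t\|^2+\int_0^h\|\mathcal E^{1/2}G_t\|^2dt .$$
Constants in this section may depend on the degree.

**Lemma 2.** *If $\dot G=\mathcal L_0G+g$, then $[\![G]\!]^2\le C\|G_0\|^2+C\int_0^h\|\mathcal E^{-1/2}g_t\|^2dt$.*

*Proof.* Split $g=\mathcal E_0\mathcal E^{-1}g+\mathcal S\mathcal E^{-1}g$. For the initial value and the first source, differentiate $\langle G,P^{\otimes j}G\rangle$, with $P$ the matrix for $A^T$. Lemma 1(a) gives the dissipation $c\langle G,(\hat\Lambda+\mathcal S)G\rangle$ and the bound $\|\mathcal E_0^{1/2}P^{\otimes j}G\|\le C\|\mathcal E_0^{1/2}G\|$. Cauchy–Schwarz and Gronwall's inequality prove the estimate.

For the second source, differentiating $\|G\|^2$ bounds $\sup\|G\|^2+\int\|\mathcal S^{1/2}G\|^2$. It remains to bound $\mathcal E_0^{1/2}\mathcal R\mathcal S^{1/2}$ on $L^2(dt)$, where $\mathcal R$ is the solution operator. After time reversal, its adjoint is bounded by the first case with $A$ and $A^T$ exchanged. ∎

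The next lemma transfers harmonic estimates to the nonlinear lattice.

**Lemma 3.** *Assume $b\le n^{1/10}$ and $b\sqrt h\le N^{-c}$. Let $g_t$ be nonrandom polynomials of degree at most three, and let $\dot G=\mathcal L_0G+g$, $G_0=0$.*

*(a) For every $D$ there are polynomials $\tilde G_t$ of bounded degree, with $\tilde G_0=0$, such that*
$$\|\partial_t\tilde G-\mathcal L\tilde G-g\|\le N^{-D}[\![G]\!],\qquad \sup_t\|\tilde G_t\|^2+\int_0^h\|B^T\nabla\tilde G_t\|^2dt\le C[\![G]\!]^2 .$$
*(b) We have*
$$\int_0^hg_{h-t}(X_t)\,dt\prec[\![G]\!],\qquad \int_0^h\nabla g_{h-t}(X_t)^T\Phi_t\,dt\prec[\![G]\!]\sup_{t\le h}\|\Phi_t\|.$$

*Proof.* Define $\mathbf r_i$ by $\mathbf r_i\cdot X=r_i$. Let $\partial_i=\mathbf r_i\cdot\nabla$, with Gaussian adjoint $\partial_i^*$. Then $\mathcal L_1=\sum_{j=0}^3\mathcal V_j$, where
$$\mathcal V_j=-\frac{bn}3\binom3j\sum_i(\partial_i^*)^j\partial_i^{3-j}(\mathbf d_i\cdot\nabla).$$
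Consider $\mathcal T_s:w\mapsto\sum_iw_i\mathbf r_i^{\otimes s}$, where one factor may be replaced by $\mathbf d_i$. Both families of vectors have bounded Gram matrices and mode coefficients $O(n^{-1/2})$. Thus the matrices $\langle\mathbf r_i,e^{-t\Lambda}\mathbf r_j\rangle$ and $\langle\mathbf d_i,e^{-t\Lambda}\mathbf d_j\rangle$ are bounded, with diagonal entries at most $C\min(1,n^{-1}t^{-1/2})$. Schur's inequality for entrywise products of positive matrices gives
$$\|\mathcal E_0^{-1/2}\mathcal T_s\|^2\le C\int_0^\infty e^{-t/h}\min(1,n^{-1}t^{-1/2})^{s-1}dt .$$
For $s=1,2,3$ this is at most $Ch$, $C\sqrt h/n$ and $Cn^{-2}\log n$, respectively.

Up to a bounded combinatorial factor, $\mathcal V_j$ acts as $bn\,\mathcal T_j\mathcal T_{4-j}^*$ on some tensor factors and as the identity on the rest. Hence
$$\|\mathcal E^{-1/2}\mathcal V_j\mathcal E^{-1/2}\|\le Cb\sqrt{h\log n}\qquad(j=1,2,3), \tag{4}$$
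and, for any vector $e$,
$$\|\mathcal E^{-1/2}(e\cdot f)\|^2\le Cb^2\log n\sum_i|\mathbf d_i\cdot e|^2 . \tag{5}$$

We remove $\mathcal V_0$ by conjugation. Let $\mathcal M=\frac\epsilon4\sum_i\partial_i^4$, which has norm $O(\epsilon\sqrt n)$. Since $A\mathbf r_i=-n^3\mathbf d_i$, we have $[\mathcal L_0,\mathcal M]=-\mathcal V_0$. Also $\mathcal M$ commutes with $\mathcal V_0$. Therefore
$$e^{-\mathcal M}\mathcal Le^{\mathcal M}=\mathcal L_0+\mathcal L',\qquad \mathcal L'=e^{-\mathcal M}(\mathcal V_1+\mathcal V_2+\mathcal V_3)e^{\mathcal M}.$$
The operator $\mathcal L'$ differs from $\mathcal V_1+\mathcal V_2+\mathcal V_3$ by $O(b^2n^{-1/2})$, so it also satisfies (4).

Put $G^{(0)}=G$, and solve $\dot G^{(j+1)}=\mathcal L_0G^{(j+1)}+\mathcal L'G^{(j)}$ with zero initial values. Lemma 2 gives $[\![G^{(j)}]\!]\le C_j(b\sqrt{h\log n})^j[\![G]\!]$. Since $\mathcal Mg=0$, the sum $\tilde G=e^{\mathcal M}\sum_{j\le j_0}G^{(j)}$ has residual $-e^{\mathcal M}\mathcal L'G^{(j_0)}$. A large fixed $j_0$ proves (a).

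By Itô's formula, up to this residual,
$$\int_0^hg_{h-t}(X_t)\,dt=\tilde G_h(X_0)+\int_0^h\nabla\tilde G_{h-t}(X_t)\cdot B\,dW_t .$$
The first two facts of Section II C bound the right side. They also bound its derivative in $X_0$, which proves (b). ∎

## IV. The damped regime

Assume $h\le C$ and $bh^{1/4}\le N^{-c}$. By Duhamel's formula, $e^T(\Phi_h-e^{hA})$ is the second integral in Lemma 3(b) for $g_t=(e^{tA^T}e)\cdot f$. Sum over an orthonormal basis of vectors $e$. Lemma 2, (5) and (3) give
$$\sum_e[\![G]\!]^2\le Cb^2\log n\int_0^h\|e^{tA}\|_{\rm HS}^2dt\le Cb^2h^{1/2}\log n .$$
The same holds for shorter horizons, so $\sup_{t\le h}\|\Phi_t-e^{tA}\|\prec bh^{1/4}\sup_{t\le h}\|\Phi_t\|$. Absorbing the right side gives the first estimate below. The source $g_{h-t}=(e^{tA}e)\cdot f$ gives the second:
$$\sup_{t\le h}\|\Phi_t-e^{tA}\|\prec bh^{1/4},\qquad \Big\|\int_0^he^{tA^T}\nabla f(X_t)\Phi_t\,dt\Big\|\prec bh^{1/4}. \tag{6}$$

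In part (a) of the Theorem, $b\le4N^{-\delta}$. Choose a constant $h$ with $\|e^{hA}\|\le1/4$. Then $\|\Phi_h\|\le1/2$ w.o.p. For every nonzero solution of (2),
$$\Big|\frac d{dt}\log|v_t|\Big|\le Cn^3(1+\epsilon|X_t|^2), \tag{7}$$
so the exceptional event contributes $o(1)$ to $\mathbb E\log\|\Phi_h\|$. Thus $\lambda\le-1/(2h)$ in the new units. **This proves part (a).**

## V. Instability of the band-edge phonons

From now on we are in case (b), and
$$h=b^{-5},\qquad K=b^{100}.$$
Modes with $\hat k\le K$ are called *edge modes*. The symbol $\mathsf o$ denotes a quantity $\prec K^Cn^{-c}$ with absolute constants $C,c>0$. We choose $\delta_0$ so small that $K\le n^{1/10}$ and every such error below is less than $b^{-200}$.

A constant $\alpha\in(\frac12,1)$, depending only on $\gamma$, will be fixed in the proof of Lemma 7. Define $m,\kappa,\Gamma,t_*$ by
$$\kappa^{18}=m^{1-1/\alpha},\qquad b=m^2\kappa^{-3},\qquad \Gamma=b\kappa,\qquad t_*=\Gamma^{-1}\log^3N .$$
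Then $b^{-1/36}\le\kappa\le N^{-c}$ and $m^2t_*=\kappa^2\log^3N$.

**Proposition 4.** *Let $v_0$ be a unit vector determined by the past. W.o.p., if*
$$\sum_{\hat k\le b^3}|\ell_k\cdot v_0|^2\ge\log^{-2}N, \tag{8}$$
*then $\sup_{t\le t_*}|v_t|>\log N$.*

In the rest of this section we work on the event that (8) holds and $|v_t|\le\log N$ on $[0,t_*]$. We derive a contradiction w.o.p.

### A. Equations for the edge modes

Let $\varsigma_k=1$ for upper modes and $\varsigma_k=0$ for lower ones. Put $z_k=\ell_k\cdot X$, and define $g_k$ by
$$\ell_k\cdot f=\mathrm i\Omega_kz_k+g_k,\qquad \Omega_k=\varsigma_kb\big(H-\tfrac14|z_k|^2-\tfrac12|z_{k'}|^2\big),\qquad H=\tfrac12|X|^2-N .$$

**Lemma 5** (Appendix B). *For an edge mode and any horizon $h'\le h$, the source $e^{\mathrm i\tilde\omega_kt}g_k$ in Lemma 3 has*
$$[\![G]\!]\le\min\big(K^Cn^{-c},\,Cb\sqrt{h'\log n}\big).$$

Apply Lemma 3 on successive intervals and interpolate between these two bounds. The time primitives of $e^{-\mathrm i\tilde\omega_kt}g_k$ and $e^{-\mathrm i\tilde\omega_kt}\nabla g_k\cdot v$ then have $C^{0.4}$ norm $\mathsf o$. Set
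$$\vartheta_k=\tilde\omega_kt+\int_0^t\Omega_k\,ds,\qquad \Theta=b\int_0^tX\cdot v\,ds .$$
For the source $H$, Lemma 2 gives $[\![G]\!]^2\le Ch'\sum_k(1/h'+\hat k^2)^{-1}\le Ch'^{3/2}$. Thus $\int\Omega_k$ and $\Theta$ have $C^{0.7}$ norm $\prec K^C$.

The rotated amplitudes $\tilde a_k=e^{-\mathrm i\vartheta_k}z_k$ and $\tilde\psi_k=e^{-\mathrm i\vartheta_k}\ell_k\cdot v$ satisfy, up to two remainders, the system
$$\begin{aligned}da_k&=-\nu_ka_k\,dt+\sqrt{2\nu_k}\,d\xi_k,\\ d\psi_k&=-\nu_k\psi_k\,dt+\mathrm i\varsigma_ka_k\,(d\Theta-bV_k\,dt)+\mathsf o\,dt,\end{aligned} \tag{9}$$
where
$$U_k=\operatorname{Re}\bar a_k\psi_k,\qquad V_k=\tfrac12U_k+U_{k'},\qquad d\xi_k=\frac{e^{-\mathrm i\vartheta_k}\,\ell_k\cdot B\,dW}{\sqrt{2\nu_k}} .$$
The remainders are the differentials of $R_k=\int e^{-\mathrm i\vartheta_k}g_k\,dt$ and $R_k'=\int e^{-\mathrm i\vartheta_k}\nabla g_k\cdot v\,dt$. By Young's inequality both have $C^{0.4}$ norm $\mathsf o$.

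Define $a_k$ by the first line of (9), with $a_k(0)=\tilde a_k(0)$. Define
$$\psi_k=\tilde\psi_k-R_k'-\mathrm i\varsigma_k\int(\tilde a_k-a_k)\,d\Theta .$$
These adapted processes satisfy (9) and are within $\mathsf o$ of $\tilde a_k,\tilde\psi_k$. They are $\prec1$ and have $C^{0.4}$ norm $\prec K^C$.

The frequencies $\pm\tilde\omega_k$ are separated by at least $cn$. For an integrand $F$ with $C^{0.4}$ norm $\prec K^C$, oscillation therefore gives
$$\int F\,d\langle\xi_k,\bar\xi_l\rangle=\delta_{kl}\int F\,dt+\mathsf o,\qquad \int F\,d\langle\xi_k,\xi_l\rangle=\mathsf o .$$
So we may apply Itô's formula as if the $\xi_k$ were independent complex Brownian motions, with integrated errors $\mathsf o$. We omit these errors from the notation. With $\theta_k=\operatorname{Im}(\psi_k/a_k)$, we obtain
$$dU_k=-2\nu_kU_k\,dt+\sqrt{2\nu_k}\operatorname{Re}(\bar\psi_k\,d\xi_k), \tag{10}$$
$$d\theta_k=d\Theta-bV_k\,dt-\sqrt{2\nu_k}\operatorname{Im}(\psi_ka_k^{-2}d\xi_k). \tag{11}$$
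We use (11) only for upper modes with $|a_k|\ge1/2$.

Lemma 3 for the source $b\sum_{\hat k>K}(|e_k\cdot X|^2-1)$, on at most $1/h$ intervals, gives
$$\Theta-2b\int_0^t\sum_{\hat k\le K}U_k\,ds\prec b(hK)^{-1/2}\le b^{-46}. \tag{12}$$

W.o.p. there are at least $cm$ upper modes $l$ with $m\le\hat l\le2m$ and $|a_l(0)|,|a_{l'}(0)|\in[1,2]$. Choose at time zero a set $S$ of such modes, of even size $\asymp m$. Since $m^2t_*\le N^{-c}$, these amplitudes stay in $[\frac12,3]$ until $t_*$ w.o.p. For $l\in S$ put
$$\Psi_l^2=|\psi_l|^2+|\psi_{l'}|^2 .$$

### B. One quiet mode controls the others

**Lemma 6.** *Let $b^{-8}\le\tau\le\kappa/b$, $I=[s,s+\tau]\subset[0,t_*]$ and $l\in S$. Put $Y=\int_I\Psi_l^2dt+b^{-90}$. Then*
$$\tau\int_I\sum_{\hat k^2\le1/\tau}\hat k^2|\psi_k|^2dt\prec\kappa^{-3}\big(\tau^{-1/2}+(b\tau)^{-2}\big)Y .$$

*Proof.* Let $\Theta_*=\Theta-\Theta(s)+\theta_l(s)$. Since $b\tau\le1$ and $m^2\tau\le1$, equation (11) gives $\int_I\Theta_*^2\prec Y$.

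Let $\chi$ solve the second line of (9) without the terms $d\Theta$ and $\mathsf o$, starting from $\chi_k(s)=\psi_k(s)-\mathrm i\varsigma_ka_k(s)\Theta_*(s)$. The process $\psi_k-\mathrm i\varsigma_ka_k\Theta_*$ solves the same equation with the forcing $-\mathrm i\varsigma_k\Theta_*\sqrt{2\nu_k}\,d\xi_k+\mathsf o\,dt$. Duhamel's formula and $b\tau\le\kappa$ give, for every edge mode,
$$\int_I|\psi_k-\chi_k|^2dt\prec Y . \tag{13}$$

Put
$$\mu=(\kappa\tau)^{-1},\qquad w_k=\frac{\nu_k}{(\mu+2\nu_k)^2},\qquad \sigma(t)=\sum_{\hat k\le K}w_k|\chi_k(t)|^2 .$$
Then $\sum w_k\le C\mu^{-1/2}$. Since $w_k\asymp w_{k'}$ and $b\tau\le\kappa$, we have $\sigma(t')\le2\sigma(t)$ for $t\le t'$ in $I$. We claim that
$$\tau\sigma(s+\tau)\prec Y(\mu^{-1/2}+\mu b^{-2}). \tag{14}$$

Divide $I$ into $\lceil\log^2N\rceil$ equal parts. If $\sigma$ decreases by a factor of at least two on each, (14) is trivial. Otherwise there is a part $I'$ on which $\sigma$ is comparable to a number $\sigma_*\ge c\,\sigma(s+\tau)$. Define, with sums over edge modes,
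$$F=\frac{\Theta_*(s)}{2b}+\int_s^t\sum_kU_k\,dt',\qquad Z=F+\sum_k\frac{U_k}{\mu+2\nu_k}.$$
By (12), $\int_IF^2\prec Yb^{-2}$. By (10),
$$dZ=\mu(Z-F)\,dt+dM,\qquad d\langle M\rangle=\sum_kw_k|\psi_k|^2dt .$$
Solve this equation backwards from the end of $I'$. On the first half $I''$ of $I'$ the terminal term is smaller than any power of $N$, because $\mu\tau=1/\kappa$. With (13) we obtain
$$\sup_{I''}Z^2\prec\sigma_*/\mu+Y(\mu^{-1/2}+\mu b^{-2}).$$
Itô's formula for $Z^2$ gives
$$\int_{I''}d\langle M\rangle\le\sup_{I''}Z^2+\frac\mu2\int_IF^2dt-2\int_{I''}Z\,dM .$$
Absorbing the martingale, $\int_{I''}d\langle M\rangle\prec\sup_{I''}Z^2+\mu Yb^{-2}$. On the other hand, (13) gives $\tau\sigma_*\prec\int_{I''}d\langle M\rangle+Y\mu^{-1/2}$. Since $\sigma_*/\mu=\kappa\tau\sigma_*$, these three bounds prove (14).

Finally, $\sum_{\hat k^2\le1/\tau}\hat k^2|\chi_k|^2$ has logarithmic derivative $O(1/\tau)$. It is therefore at most $C\mu^2\sigma(s+\tau)$ throughout $I$. Now apply (13) and (14). ∎

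### C. Existence of a quiet mode

Take $\tau=\kappa/b$ and $I_j=[j\tau,(j+1)\tau]$. Put
$$E_j=\int_{I_j}\sum_{l\in S}\Psi_l^2\,dt,\qquad \bar E_j=b^{-60}+\max\{E_i:\ 0\le(i-j)\tau\le\Gamma^{-1}\log^2N\}.$$

**Lemma 7.** *For $j\tau\le t_*/2$,*
$$\min_{l\in S}\int_{I_j}\Psi_l^2\,dt\prec\kappa^{-8}m^{-1/\alpha}\bar E_j .$$

Averaging over $S$ would give only the factor $m^{-1}$. The gain comes from shear.

*Proof.* Split $S$ into pairs $(l,\bar l)$. For each pair put
$$\varphi=\theta_l-\theta_{\bar l},\qquad \eta=-\kappa^{-1}(V_l-V_{\bar l}),\qquad \Psi^2=\Psi_l^2+\Psi_{\bar l}^2 .$$
The common term $d\Theta$ cancels in $d\varphi$. Equations (10) and (11) show the following.

- $|\varphi|\le C\Psi$ and $|\eta|\le C\Psi/\kappa$.
- The process $\varphi$ has drift $\Gamma\eta$ and bracket rate $O(\Gamma\kappa^2\Psi^2)$.
- The process $\eta$ has drift $O(\Gamma\kappa\Psi)$ and bracket rate $\asymp\Gamma\Psi^2$.

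For $Q=\varphi^2+2\varphi\eta+R\eta^2$, the drift divided by $\Gamma$ is thus at least
$$2\varphi\eta+2\eta^2+cR\Psi^2-C_R\kappa(\Psi^2+\eta^2).$$
For a large fixed $R$ this is at least $c(Q+\Psi^2)$. The bracket rate of $Q$ is at most $C\Gamma Q\Psi^2$. We now fix $\alpha<1$ so close to one that, for every $q>0$, the drift of $(Q+q)^\alpha$ is at least $c\Gamma(Q+q)^{\alpha-1}(Q+\Psi^2)$. This choice does not depend on $\kappa$.

On any window $I_i$, compare $\varphi$ and $\eta$ with their values at a time where $\Psi^2$ is at most its average. The listed bounds give
$$\sup_{I_i}Q\prec\frac1{\kappa^2\tau}\int_{I_i}\Psi^2dt+\mathsf o . \tag{15}$$

Choose a dyadic $q\asymp\bar E_j/(m^2\tau)$. The martingale bounds hold simultaneously for all possible dyadic values, so this random choice is allowed. Put
$$\Xi=\Big(\frac{\bar E_j}{\kappa^2\tau}\Big)^\alpha,\qquad \mathcal F=\sum_{\rm pairs}(Q+q)^\alpha,\qquad \mathcal D(t)=\Gamma\int_{j\tau}^t\sum_{\rm pairs}(Q+q)^{\alpha-1}(Q+\Psi^2)\,dt'.$$
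By (15), the martingale part of $\mathcal F$ has bracket $\prec\Xi\mathcal D+\mathsf o$. Hence, for every $\iota>0$, w.o.p. $\mathcal F\ge c\mathcal D-N^\iota\Xi$. Also $\dot{\mathcal D}\ge\Gamma(\mathcal F-mq^\alpha)$ and $mq^\alpha\le\Xi$. Therefore
$$\dot{\mathcal D}\ge\Gamma(c\mathcal D-2N^\iota\Xi)$$
for a time $\Gamma^{-1}\log^2N$. Since $\mathcal D\le N^C$, this forces $\mathcal D((j+1)\tau)\prec\Xi$.

Some pair contributes $\prec\Xi/m$ to this value. Let $\mathcal A=(\kappa^2\tau)^{-1}\int_{I_j}\Psi^2$ for that pair. By (15),
$$\kappa^4\mathcal A(\mathcal A+q)^{\alpha-1}\prec\Xi/m .$$
So either $\mathcal A\le q$, or $\mathcal A\prec(\kappa^4m)^{-1/\alpha}\bar E_j/(\kappa^2\tau)$. Both cases give the lemma. ∎

### D. Proof of Proposition 4

By (6) and (8), $\sum_{\hat k\le b^3}|\psi_k|^2\ge c\log^{-2}N$ on $[0,b^{-8}]$. Lemma 6 on this interval gives $E_0\ge b^{-32}$ w.o.p.

For $\tau=\kappa/b=\kappa^4/m^2$, Lemmas 6 and 7 give
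$$E_j\prec\kappa^{-9}m\Big(\min_{l\in S}\int_{I_j}\Psi_l^2dt+b^{-90}\Big)\prec\kappa^{-17}m^{1-1/\alpha}\bar E_j=\kappa\bar E_j .$$
Thus every window with $E_j\ge b^{-32}$ is followed, within time $\Gamma^{-1}\log^2N$, by one with $E_i\ge\kappa^{-1/2}E_j$. A bounded number of such steps contradicts $E_i\le C\log^2N$. ∎

## VI. The undamped regime

### A. Escape from strongly damped modes

Proposition 4 alone does not imply $\lambda>0$. A rare fluctuation could turn $v$ into a strongly damped direction, where it might remain for a very long time. The next lemma excludes this. Put $h_1=h\log^2N$.

**Lemma 8.** *There is a constant $C_1$ with the following property. Let $v_0$ be determined by the past, with $|v_0|\in\{0,1\}$ and $\mathbb P(|v_0|=1)\ge N^{-10}$. Then, for some $t\in[h_1,4h_1]$,*
$$\mathbb P(|v_t|\ge N^{-C_1})\ge N^{-C_1}.$$

*Proof.* Suppose not. Set $v$ to zero once $|v|$ reaches $2$. By (6), this changes the identities below by less than any power of $N$. Call a quantity *negligible* if its $L^2(\mathbb P)$ norm is at most $N^{C-cC_1}$, with $C,c$ independent of $C_1$. Then $v_t$ is negligible on $[h_1,4h_1]$.

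Let $s_1=-\nu_1+\mathrm i\tilde\omega_1$. Apply Lemma 3(a), with $D\gg C_1$, to the source $e^{s_1t}\ell_1\cdot f$. The polynomial $F_t=e^{s_1t}z_1+\tilde G_t$ solves $\partial_tF=\mathcal LF$ up to $O(N^{-D})$.

Since $\sum_i|\mathbf d_i\cdot\ell_1|^2\le Cn^{-2}$, estimate (5) gives a time $t_1\in[h_1,2h_1]$ with $\|B^T\nabla\tilde G_{t_1}\|\le Cb\sqrt{\log n}/n$. By Lemma 1(b), w.o.p. under the Gibbs measure,
$$|\partial_{p_1}F_{t_1}|\ge N^{-2},\qquad|\partial_{p_N}F_{t_1}|\ge N^{-2}. \tag{16}$$

Fix $t_0\in[0,2h_1]$. Put $w(t,X)=F_{t_0+t_1-t}(X)$ and $\mathcal K=\partial_t+\mathcal L$. For any time-dependent polynomial $G$, let $\mathcal J[G]=\nabla G(t,X_t)\cdot v_t$. Then
$$d\mathcal J[G]=\mathcal J[\mathcal KG]\,dt+\sqrt{2\gamma n^3}\sum_{i=1,N}\mathcal J[\partial_{p_i}G]\,dW_i .$$
Thus $\mathcal J[w]$ is, up to a negligible error, a martingale with negligible terminal value. It is negligible on $[t_0,t_0+t_1]$.

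Negligibility passes from $\mathcal J[G]$ to $\mathcal J[\mathcal KG]$ and $\mathcal J[\partial_{p_1}G]$, on an interval shortened from the right. This is an elementary form of Norris's lemma [16]. Indeed, an increment of $\mathcal J[G]$ over time $\Delta$ has conditional mean $\Delta\mathcal J[\mathcal KG]+O_{L^2}(N^C\Delta^2)$ and mean square
$$2\gamma n^3\Delta\sum_i\mathbb E|\mathcal J[\partial_{p_i}G]|^2+O(N^C\Delta^{3/2}).$$
Take $\Delta=N^{-c'C_1}$ with small $c'$. The exponent $C$ is independent of $D$, because each derivative of a term $G^{(j)}$ in Lemma 3 costs at most $C_jn^3$.

Consequently $\mathcal J[\mathcal Yw]$ is negligible for each of the following commutators $\mathcal Y$. Write $D_0=\partial_{r_1}-\partial_{r_2}$, $D_1=\partial_{p_1}$, $D_2=\partial_{p_2}-\partial_{p_1}$ and $\mathsf k(r)=1+3\epsilon(r^2-N/n)$. Then
$$\begin{aligned}n^{-3}[D_1,\mathcal K]&=D_0-\gamma D_1,\\ \mathcal Y_0:=n^{-3}[D_0,\mathcal K]&=-\mathsf k(r_1)D_1+\mathsf k(r_2)D_2,\\ \mathcal Y_1:=[D_0,\mathcal Y_0]&=-6\epsilon(r_1D_1+r_2D_2),\\ [D_0,\mathcal Y_1]&=-6\epsilon(D_1-D_2).\end{aligned}$$
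Since $\epsilon\ge N^{-2}$, both $\mathcal J[D_1w]$ and $\mathcal J[D_2w]$ are negligible.

Let $\rho_i=(\mathbf r_i\cdot v)D_iw$ for $i=1,2$. The product rule for $\mathcal J[\mathcal Y_1w]$ and $\mathcal J[\mathcal Y_0w]$ shows that $\rho_1+\rho_2$ and $r_1\rho_1-r_2\rho_2$ are negligible. So is $(r_1+r_2)\rho_1$. The variable $r_1+r_2$ has a bounded density, and (16) applies at time $t_0$. Hence $\mathbf r_1\cdot v_{t_0}$ is negligible.

This holds for every $t_0\le2h_1$. Taking $G=r_1$ above shows that the $p_1$ component of $v$ is negligible on $[0,h_1]$. The other end is treated in the same way, so $B^Tv$ is negligible there. But
$$|v_0|^2=\langle e^{h_1A}v_0,v_{h_1}\rangle+\int_0^{h_1}\langle B^Te^{tA}v_0,B^Tv_t\rangle\,dt-\int_0^{h_1}\langle e^{tA}v_0,\nabla f\,v_t\rangle\,dt .$$
By (6), the last integral is $o(1)|v_0|^2$ w.o.p. Thus $|v_0|^2$ is negligible. For large $C_1$ this contradicts $\mathbb P(|v_0|=1)\ge N^{-10}$. ∎

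### B. Positivity of the Lyapunov exponent

Let $v$ be a solution of (2) with a fixed nonzero initial value. Call a time $s\ge h$ *active* if $|v_s|\ge\frac12\sup_{[s-h,s]}|v|$. On any given interval of polynomial length, w.o.p.,

> every active time $s$ is followed, within time $t_*$, by an active time $s'$ with $|v_{s'}|=2|v_s|$. (17)

To prove (17), choose $s_0\in[s-h,s-h/2]$ from the grid $(h/2)\mathbb Z$, and normalize $|v_{s_0}|=1$. By (6), $|v|\le2$ on $[s_0,s]$ and $|e^{(s-s_0)A}v_{s_0}|\ge1/3$.

If (8) failed for $v_{s_0}$, it would fail along the whole harmonic trajectory, because $|\ell_k\cdot e^{tA}v_{s_0}|$ decreases. Lemma 1 would then give $|e^{tA}v_{s_0}|^2\le C(e^{-cb^6t}+\log^{-2}N)$, a contradiction at $t=s-s_0$. So Proposition 4 applies at $s_0$. The first time after $s$ at which $|v|=2|v_s|$ is the required active time.

Let $\mathsf p_j$ be the probability that $[j,j+1]$ contains no active time. If there is no active time, the maximum of $|v|$ halves on successive intervals of length $h$. The event in Lemma 8 therefore produces an active time, outside an event of probability $N^{-D}$.

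Apply that lemma at time $j+1$, with initial vector $v_{j+1}/|v_{j+1}|$ on the event defining $\mathsf p_j$ and zero elsewhere. Together with (17), it gives, for every $D$,
$$\mathsf p_{j+1}\le\mathsf p_j+N^{-D}-N^{-C_1}\mathbf 1\{\mathsf p_j\ge N^{-10}\}.$$
Taking $D>C_1+10$, we obtain $\mathsf p_j\le2N^{-10}$ for all large $j$.

For such $j$, with probability at least $1-3N^{-10}$, the doubling in (17) starts in $[j,j+1]$ and continues until $j+N^4$. Estimate (7) controls the two end intervals and the exceptional event. Hence
$$\mathbb E\log\frac{|v_{j+N^4}|}{|v_j|}\ge\frac{N^4}{2t_*}.$$
Summing over consecutive blocks gives $\lambda\ge1/(2t_*)\ge b^{35/36}/(2\log^3N)$ in the new units. Since $b\sim3\beta TN^2$, **this proves part (b).** ∎

## VII. Conclusions

The threshold observed in [2] exists for all sufficiently long β-FPU lattices with fixed ends, at any fixed friction. Its asymptotic exponent is $2$ rather than $3$. The instability already occurs when the Gibbs measure is nearly Gaussian. In the proof it is produced by the term $-\frac14|z_k|^2$ in the frequencies of the shortest phonons, and solitons play no part.

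The theorem does not conflict with the data for short lattices. At $N=5$ the reported threshold is $\beta T\approx4$, where the effective nonlinearity $\beta T/\varkappa^2$ is far from proportional to $T$. This may explain the steeper fitted slope.

We have not removed the factor $N^{o(1)}$ or shown that $\lambda$ changes sign only once. The result concerns typical trajectories. Ensemble mean squares, which are sensitive to rare fluctuations, may have a different threshold.

## Appendix A: The damped harmonic lattice

*Proof of Lemma 1(a).* Write $w=(r_1,p_1,r_2,\dots,p_N,r_n)\in\mathbb R^{2n-1}$, extended by zero. Then $(Jw)_j=w_{j+1}-w_{j-1}$. Put $A_1=J-\gamma\Pi$ and
$$\|w\|_1^2=4|w|^2-|Jw|^2=\sum_{j=1}^{2n-1}(w_{j+1}+w_{j-1})^2+2w_1^2+2w_{2n-1}^2 .$$
In normal modes, $\|Jw\|_1^2=4n^{-2}\langle w,\Lambda w\rangle$ and $|w|\le Cn\|w\|_1$.

Define a symmetric multiplier $\mathsf M$ by
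$$\langle w,\mathsf Mw\rangle=n^{-1}\sum_j(j-n+\tfrac12)w_jw_{j+1}.$$
Under $\dot w=Jw$, the derivative of $w_jw_{j+1}$ is $F_{j+1}-F_j$, where $F_j=w_j^2+w_{j-1}w_{j+1}$. Summation by parts gives, under $\dot w=A_1w$,
$$\frac d{dt}\langle w,\mathsf Mw\rangle\le-\frac1{2n}\|w\|_1^2+C\sum_{j=1}^3(w_j^2+w_{2n-j}^2).$$
Apply this to the solution $A_1w$. Its first three entries are $p_1$, $\dot p_1$ and $\ddot p_1+\gamma\dot p_1+p_1$, and similarly at the other end. They are controlled by the identities $\frac d{dt}|A_1^jw|^2=-2\gamma|\Pi A_1^jw|^2$ for $j\le2$. For large $C_0$, the form
$$\langle w,Pw\rangle=C_0\sum_{j=0}^2|A_1^jw|^2+\langle A_1w,\mathsf MA_1w\rangle$$
therefore satisfies the first two assertions.

The third assertion says that $P$ is bounded in the seminorm $\|Jw\|_1$. Since $|\Pi w|\le\|Jw\|_1$, both $A_1$ and $A_1^T$ are bounded in this seminorm, and $\|A_1w\|_1\le C\|Jw\|_1$. The matrix $\mathsf M$ is bounded in $\|\cdot\|_1$, because it is built from shifts and a bounded multiplier with increments $1/n$. Finally $\|Jw\|_1\le2\|w\|_1$. Restricting to $\sum r_i=0$ only removes the kernel of $J$. ∎

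*Proof of Lemma 1(b).* Reflection of the lattice splits the space into two sectors. In each, $\Pi=\mathbf n\mathbf n^T$ with $\mathbf n\cdot X=(p_1\pm p_N)/\sqrt2$. Let $l$ run over the modes of the sector containing $k$, with both signs of the frequency. Put $\phi_l=\mathbf n\cdot e_l$, so that $|\phi_l|^2\asymp\hat l^2/n^3$. The eigenvalue equation for $A_1^T$ near $\mathrm i\omega_k$ is
$$s=\mathrm i\omega_k-\frac{\gamma|\phi_k|^2}{1+\gamma F(s)},\qquad F(s)=\sum_{l\ne k}\frac{|\phi_l|^2}{s-\mathrm i\omega_l}.$$
For positive frequencies, $|\omega_k-\omega_l|\asymp|\hat k^2-(n-l)^2|/n^2$ if $k$ is upper, and $|\omega_k-\omega_l|\asymp|k-l|/n$ if $k$ is lower. Negative frequencies give smaller terms. On the disk $|s-\mathrm i\omega_k|\le2\gamma|\phi_k|^2$, summation gives
$$|F(s)|\le C,\qquad \sum_{l\ne k}\frac{|\phi_l|^2}{|s-\mathrm i\omega_l|^2}\le Cn .$$
Since $F(\mathrm i\omega_k)$ is imaginary, $\operatorname{Re}F=o(1)$ on the disk. The eigenvalue equation is thus a contraction of the disk, and its solution has $-\operatorname{Re}s\asymp|\phi_k|^2$. The correction to the eigenvector has norm $O(|\phi_k|\sqrt n)$. The last assertion follows from $A+A^T=-BB^T$ and reflection symmetry. ∎

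## Appendix B: The nonresonant terms

*Proof of Lemma 5.* For a lower edge mode, $\sum_i|\mathbf d_i\cdot\ell_k|^2\le CK^2/n^2$, and (5) suffices.

Let $k$ be an upper edge mode. Put $\zeta_l=e_l\cdot X$ and $c_l(j)=\sqrt{2/n}\cos q_l(j-\frac12)$. Then
$$e_k\cdot f=\frac{\mathrm ibn\omega_k}{3\sqrt2}\sum_jc_k(j)\,{:}r_j^3{:},\qquad r_j=\sum_lc_l(j)\frac{\zeta_l+\bar\zeta_l}{\sqrt2}.$$
This is a sum of Wick monomials in three amplitudes with indices $l_1,l_2,l_3$. Their coefficients are $O(b)$ and vanish unless
$$k\pm l_1\pm l_2\pm l_3\in2n\mathbb Z \tag{18}$$
for some choice of signs. Moreover,
$$\sum_jc_k^2c_l^2=n^{-1}\big(1+\tfrac12\delta_{lk}-\tfrac12\delta_{lk'}\big).$$
Hence the monomials ${:}\zeta_k|\zeta_l|^2{:}$ add up to
$$\tfrac{\mathrm i}2\omega_kb\,\zeta_k\big(H-\tfrac14|\zeta_k|^2-\tfrac12|\zeta_{k'}|^2\big).$$
This differs from $\mathrm i\Omega_kz_k$ by $O(bKn^{-1/2})$ in $L^2$. The source $(\ell_k-e_k)\cdot f$ is covered by (5). It remains to treat the sum $g$ of the other monomials.

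Give a monomial the size $L=\max\hat l_j$ and the detuning $\Delta=n^3(\omega_k-\sum\sigma_j\omega_{l_j})$, where $\sigma_j=1$ for $\zeta$ and $-1$ for $\bar\zeta$. On it, $\hat\Lambda\asymp L^2$. By (18) there are $O(L^2)$ monomials of size at most $L$. Thus $\|\mathcal E^{-1/2}g\|^2\le Cb^2\log n$, which proves the second bound of the lemma.

For the first bound, call a monomial *near* if $|\Delta|\le n^{1/20}L^2$, and *far* otherwise.

**Far monomials.** Divide each far term by $\mathrm i\Delta$, and call the sum $G^\circ$. By (18), each quadratic monomial in $B^T\nabla G^\circ$ comes from boundedly many cubic ones. Also $|B^Te_l|\le C\hat l$. Therefore
$$\|(\hat\Lambda+\mathcal S)^{1/2}G^\circ\|^2\le Cb^2\sum_{\rm far}\frac{L^2}{\Delta^2}\le Cb^2n^{-1/10}\log n .$$
The difference $G-e^{\mathrm i\tilde\omega_kt}G^\circ$ has initial value $-G^\circ$. Its source is $e^{\mathrm i\tilde\omega_kt}$ times
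$$g^{\rm near}-\tfrac12\mathcal SG^\circ-\mathrm i(\tilde\omega_k-n^3\omega_k)G^\circ .$$
By Lemma 2, it now suffices to prove $\sum_{\rm near}L^{-2}\le Cn^{-c}$.

**Near monomials with $L\le n^{1/10}$.** All frequencies are then close to $0$ or $2$, which leaves two cases.

In the first case all three modes are upper, with signs $(+,+,-)$. Expanding $\omega_l=2\cos(\pi\hat l/2n)$ forces $\hat k^2+\hat l_3^2=\hat l_1^2+\hat l_2^2$, since otherwise $|\Delta|\ge cn$. Condition (18) becomes $\hat k\pm\hat l_1\pm\hat l_2\pm\hat l_3=0$. Together these imply $\{l_1,l_2\}=\{k,l_3\}$.

In the second case $l_1$ is upper with sign $+$, and $l_2,l_3$ are lower. The term of order $n^2$ in $\Delta$ forces $l_2=l_3$ with opposite signs. The term of order $n$ then forces $l_1=k$.

In both cases the monomial is ${:}\zeta_k|\zeta_l|^2{:}$, which has been removed.

**Near monomials with $L>n^{1/10}$.** Consider sizes in $[L,2L]$. Fix $l_1$, all signs and the multiple of $2n$ in (18). Then $\sigma_2\omega_{l_2}+\sigma_3\omega_{l_3}$ is a sinusoid in $\pi l_2/2n$. Its amplitude is at least $cd/n$, where $d=\operatorname{dist}(k\pm l_1,2n\mathbb Z)$.

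A sinusoid of amplitude $a$ lies within $\varepsilon$ of a given value on at most three intervals per period, of total length $O(\sqrt{\varepsilon/a})$. So for $d\ge1$ there are at most $C(1+n^{1/40}Ld^{-1/2})$ near values of $l_2$. There are $O(L)$ values of $l_1$, and each $d$ occurs at most twice. The case $d=0$ contributes $O(L)$ monomials. The total count is $O(n^{1/40}L^{3/2})$.

Summing over dyadic $L\ge n^{1/10}$ gives $\sum_{\rm near}L^{-2}\le Cn^{-1/40}$. ∎
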